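# Higher orbital integrals of arbitrary elements under the Mackey deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Román, Song and Tang computed the limit of the higher orbital integral of a regular elliptic element as a reductive group contracts to its Cartan motion group. They left the case of general elements open. We find the limit for every parabolic subgroup and every element, semisimple or not, and show that there is a full asymptotic expansion. We also prove an error bound that is uniform near singular elements, and determine the limits along arbitrary sequences of conjugacy classes. The limit cocycle can vanish by cancellation. We show that a nonzero cocycle then appears at a bounded higher order, and we compute this order and this cocycle for minimal parabolic subgroups.

## 1. Introduction

### 1.1. Setting

Let $V$ be a Euclidean space and $G\subset GL(V)$ a closed connected subgroup stable under transposition. Let $K=G\cap O(V)$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p$. We write $g\cdot Z=gZg^{-1}$ and $\phi(Z)=\frac12(Z+Z^T)$. Subspaces of $\mathfrak g$ carry the inner product $\operatorname{tr}(XY^T)$ and its Lebesgue measure. Compact groups have mass one. Centralizers are written $M^s$, $K^s$, and so on.

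Let $P=MAN$ be **any** parabolic subgroup, with $MA$ stable under transposition. Put $K_M=K\cap M$, $\mathfrak p_M=\mathfrak p\cap\mathfrak m$ and $n=\dim A$. Then $\mathfrak p=\mathfrak a\oplus\mathfrak p_M\oplus\phi(\mathfrak n)$ is an orthogonal sum. Define $H:G\to\mathfrak a$ by $g\in KMe^{H(g)}N$. Fix a unit vector $\mathbf a\in\Lambda^n\mathfrak a$, and put $\omega(X_1,\dots,X_n)=\langle X_1\wedge\dots\wedge X_n,\mathbf a\rangle$.

The Mackey deformation is the manifold $\mathbb G=K\times\mathfrak p\times\mathbb R$, with fibres $G_t$. For $t\ne0$ we identify $G_t$ with $G$ by $(k,X)\mapsto ke^{tX}$. The fibre $G_0$ is the Cartan motion group, with product $(k,X)(k',X')=(kk',k'^{-1}\cdot X+X')$. A subscript $t$ on a function denotes restriction to $G_t$.

As in [RST], put
$$H_t=t^{-1}H,\qquad d_tg=|t|^{-\dim\mathfrak p}dg\ \text{ on }G,\qquad d_tu=|t|^{-\dim N}du\ \text{ on }N.$$
Here $du$ is the image of Lebesgue measure under $\exp$. Both $H_t$ and $d_tg$ extend smoothly to $t=0$, and $H_0(k,X)$ is the $\mathfrak a$-component of $X$. We normalize $dg$ so that $d_0g=dk\,dX$.

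For $f=(f^0,\dots,f^n)\in C_c^\infty(\mathbb G)^{n+1}$ define $F^f\in\mathcal D:=C_c^\infty(\mathbb G\times G/P)$ by
$$F^f_t(y,kP)=\int_{G_t^n}f^0_t\big(y(g_1\cdots g_n)^{-1}\big)\prod_{i=1}^nf^i_t(g_i)\;\omega\big(H_t(g_1\cdots g_nk),\dots,H_t(g_nk)\big)\,d_tg,$$
where $k\in K$. For a conjugation-invariant measure $\nu$ on $M$ and $t\neq0$, put
$$\lambda_{\nu,t}(F)=\int_M\int_K\int_NF_t(kmuk^{-1},kP)\,d_tu\,dk\,d\nu(m),\qquad \Phi_{\nu,t}(f)=\lambda_{\nu,t}(F^f).$$
When $\nu=\nu_x$ is an invariant measure on the conjugacy class of $x\in M$, we write $\lambda_{x,t}$ and $\Phi_{x,t}$. Then $\Phi_{x,t}$ is the **higher orbital integral** of Song and Tang. It is a cyclic $n$-cocycle on $C_c^\infty(G_t)$ for all $P$ and $x$ [ST1, Theorem 3.5 and the remark after it].

### 1.2. Previous results

Song and Tang [ST2, Theorem 3.3] found the limit as $t\to0$ of the ordinary orbital integral of a regular element of $K$, in the equal rank case.

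Román, Song and Tang [RST, §4.1] extended this to higher orbital integrals. They assume that $P$ is cuspidal and that $M^x$ is a compact Cartan subgroup. Their theorem reads
$$|t|^{-\dim\mathfrak p_M}\,\Phi_{x,t}(f)\longrightarrow \det\nolimits_{\mathfrak p_M}(\operatorname{Ad}x-1)^{-1}\,2^{\dim N/2}\,\tau_{\mathfrak a,x}(f),\tag{1}$$
where $\tau_{\mathfrak a,x}$ is their higher orbital integral on $G_0$. Their closing remark notes that convergence also holds for minimal $P$ and $x=1$. It adds: "For general cuspidal parabolic subgroups and general group elements, the identification of the limit is open." I know of no later result on this question.

### 1.3. New results

By a *centralizer* we mean a subgroup $L=M^s$ with $s\in K_M$. Put $S_L=\{s\in K_M:M^s=L\}$. Let $\mathfrak q$ be the orthogonal complement of $\mathfrak p_L=\mathfrak l\cap\mathfrak p$ in $\mathfrak p_M$, and let $\mathfrak v=\mathfrak q\oplus\phi(\mathfrak n)$. For $s\in S_L$ put
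$$D(s)=\det\nolimits_{\mathfrak q}(1-\operatorname{Ad}s)>0,\qquad\delta(s)=\min_{Y\in\mathfrak q,\ |Y|=1}|s\cdot Y-Y|\in(0,2].$$
Both are taken to be $1$ if $\mathfrak q=0$.

Let $\mathfrak l_\rho$ be the set of elements of $\mathfrak l$ with spectral radius at most $\rho$. Let $\mu$ be a positive $L$-invariant Radon measure supported in some $\mathfrak l_\rho$. For $s\in\overline{S_L}$ define
$$\Lambda_{s,L,\mu}(F)=2^{\dim N/2}\int_K\int_{\mathfrak l}\int_{\mathfrak v}F_0\big(k(s,\phi(Z)+v)k^{-1},kP\big)\,dv\,d\mu(Z)\,dk,$$
$$\tau_{s,L,\mu}(f)=\Lambda_{s,L,\mu}(F^f).$$
The integrand has compact support, because
$$|Z|^2=2|\phi(Z)|^2-\operatorname{tr}Z^2\le2|\phi(Z)|^2+\rho^2\dim V\qquad(Z\in\mathfrak l_\rho).\tag{2}$$
For $s\in S_L$ define an invariant measure on $M$ by
$$\nu_{s,\mu,t}(\varphi)=\int_{M/L}\int_{\mathfrak l}\varphi(hse^{tZ}h^{-1})\,d\mu(Z)\,dh,$$
with $dh$ normalized by (3) below.

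Let $\eta(x)$ be the maximum of $\big|\log|\zeta|\big|$ over the eigenvalues $\zeta$ of $x$. If $\eta(x)=0$, then after conjugation $x=se^E$, where $s\in K_M$, $L=M^s$, and $E\in\mathfrak l$ is nilpotent. In this case we let $\mu$ be an invariant measure on $L\cdot E$, equal to the unit point mass if $E=0$. We normalize $\nu_x=\nu_{s,\mu,1}$ and put
$$d(x)=\dim\mathfrak q+\tfrac12\dim(L\cdot E).$$

**Theorem A (all elements).** *Let $x\in M$.*

1. *If $\eta(x)>0$, then for each $f$ we have $\Phi_{x,t}(f)=0$ for all small $t$.*
2. *If $\eta(x)=0$, then $t^{-d(x)}\Phi_{x,t}(f)$ extends smoothly from small $t>0$ to $t=0$, and*
$$\lim_{t\downarrow0}t^{-d(x)}\Phi_{x,t}(f)=D(s)^{-1}\tau_{s,L,\mu}(f).$$

*If $E=0$, then $|t|^{-d(x)}\Phi_{x,t}(f)$ is smooth across $t=0$.*

This answers the question of [RST]. Formula (1) is the case where $E=0$ and $L$ is a compact Cartan subgroup.

The positive measure $\Lambda_{s,L,\mu}$ is nonzero. However, $\omega$ changes sign, so the cocycle $\tau_{s,L,\mu}$ can vanish identically. The next theorem deals with this.

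**Theorem B (exact order).** *Suppose $\eta(x)=0$. There is an integer $r(x)\ge0$, bounded independently of $x$, such that $t^{-d(x)-r(x)}\Phi_{x,t}$ converges as $t\downarrow0$ to a nonzero cyclic cocycle on $C_c^\infty(G_0)$. It has the following properties.*

1. *Let $\sigma$ be the image of $\mu\times dv$ under $(Z,v)\mapsto\phi(Z)+v$. Then $r(x)=0$ if and only if the $\Lambda^n\mathfrak p$-valued measure*
$$\Omega=\int_{K^s}(k_*\sigma)\otimes(k\cdot\mathbf a)\,dk$$
*is nonzero. In particular, $r(x)=0$ if $K^s\subset M$.*

2. *If $\dim A=1$, then $r(x)\le1$.*

3. *Let $P$ be minimal, so that $x=s$ and $d(x)=0$. Let $\Sigma^+$ be the set of positive restricted roots and $W$ the restricted Weyl group. Let $W_s\subset W$ consist of the elements that have a representative in $K^s$. Let $\epsilon_\alpha(w)=\pm1$ be the sign of the root $w^{-1}\alpha$, and put*
$$c_S=\sum_{w\in W_s}\det(w)\prod_{\alpha\in S}\epsilon_\alpha(w)\qquad(S\subset\Sigma^+).$$
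*Then $r(s)=\min\{|S|:c_S\ne0\}\le n$, and the limit cocycle is given by (8) below.*

4. *For minimal $P$, the order $r(1)$ is the number of even degrees of basic invariants of $W$.*

So in the case singled out in [RST], with $P\neq G$ minimal and $x=1$, the limit of $\Phi_{1,t}$ is identically zero. For $SL_l(\mathbb R)$ and $SL_l(\mathbb C)$ the first nonzero term has order $t^{\lfloor l/2\rfloor}$.

The last two theorems allow the element to vary with $t$.

**Theorem C (uniform estimate).** *Fix $L$, $\rho$ and $F\in\mathcal D$, for instance $F=F^f$. There are $\varepsilon,R,C>0$ such that*
$$\Big|D(s)|t|^{-\dim\mathfrak q}\lambda_{\nu_{s,\mu,t},t}(F)-\Lambda_{s,L,\mu}(F)\Big|\le C\,\mu(\{|Z|\le R\})\,\frac{|t|}{\delta(s)}$$
*for all $s\in S_L$, all $0<|t|\le\varepsilon\delta(s)$, and all positive invariant Radon measures $\mu$ on $\mathfrak l_\rho$.*

**Theorem D (all sequences).** *Let $0\neq t_j\to0$ and let $x_j\in M$ be arbitrary.*

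1. *If $\eta(x_j)/|t_j|\to\infty$, then for each $f$ we have $\Phi_{x_j,t_j}(f)=0$ for large $j$.*
2. *Suppose $\eta(x_j)=O(|t_j|)$. After passing to a subsequence and rescaling the $\nu_{x_j}$, we have $\lambda_{x_j,t_j}\to\Lambda_{s,L,\mu}\ne0$, and hence $\Phi_{x_j,t_j}\to\tau_{s,L,\mu}$. Here $L$ is a centralizer, $s\in\overline{S_L}$, and $\mu$ is a nonzero vague limit of invariant measures on orbits $L\cdot Z_j$ with $(Z_j)$ bounded.*
3. *Every such triple $(s,L,\mu)$ arises from some sequence $(x_j)$.*

**Example.** Take $G=P=SL_2(\mathbb R)$ and $x_t=e^{tZ}$ with $Z\ne0$. Theorem C with $s=1$ shows that the rescaled orbital integrals converge to
$$\int_{|X|^2>\operatorname{tr}Z^2}\frac{f_0(1,X)}{\sqrt{|X|^2-\operatorname{tr}Z^2}}\,dX.$$
For a unipotent class this is $\int f_0(1,X)|X|^{-1}dX$. It is a trace on $C_c^\infty(G_0)$, but it is not an orbital integral of $G_0$.

For $Z\in\mathfrak k$, the elements $x_t$ are regular elliptic with $\delta(x_t)\asymp|t|$. The limit is not proportional to $\int f_0(1,X)dX$, which is what (1) would predict. Thus the range $|t|=o(\delta(x))$, in which Theorem C gives (1) uniformly, cannot be enlarged to $|t|=O(\delta(x))$.

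**Scope.** As in [RST], test functions have compact support. When $P$ is not minimal, $\dim A\ge2$ and $\Omega=0$, we bound $r(x)$ but do not give a closed formula for it.

## 2. Preliminaries

### 2.1. Standard facts

We use the structure theory in [Kn, Chapters VII–VIII] and the following facts.

* **Jordan decomposition.** Every $x\in M$ is conjugate in $M$ to some $se^Z$, where $s\in K_M$, and $Z\in\mathfrak m$ has real eigenvalues and commutes with $s$. The centralizer of $se^Z$ is the joint centralizer of $s$ and $Z$. The spectral radius of $Z$ is $\eta(x)$.

* **Orbital measures** (Deligne, Rao [Ra]). Conjugacy classes and adjoint orbits of reductive groups carry invariant measures, unique up to a scalar. These are Radon measures on the ambient space. On a nilpotent orbit $\mathcal O$ one has $\int\psi(tZ)\,d\mu(Z)=t^{-\dim\mathcal O/2}\int\psi\,d\mu$ for $t>0$.

* **Mostow's decomposition** [Mo]. The map $K_M\times_{K\cap L}\mathfrak q\to M/L$, $(k,Y)\mapsto ke^YL$, is a diffeomorphism. Hence
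$$\int_{M/L}\psi\,dh=\int_{K_M}\int_{\mathfrak q}\psi(ke^YL)\,\Delta(Y)\,dY\,dk\tag{3}$$
with $\Delta$ smooth and positive. We normalize $\Delta(0)=1$.

* **Nonpositive curvature** [BH, Part II]. In $M/K_M$, the nearest-point projection onto a closed convex set is $1$-Lipschitz. The displacement function of an isometry is convex. The Riemannian exponential map does not decrease distances.

Put $\ell(ke^X)=|X|$. Then $\ell(g)=\operatorname{dist}(o,go)$, where $o$ is the base point of $G/K$. Thus $\ell$ is subadditive, $\ell(g^{-1})=\ell(g)$, and $\ell(e^Z)\le|Z|$ for $Z\in\mathfrak g$. With $\|\cdot\|$ the operator norm,
$$\eta(g)\le\log\max(\|g\|,\|g^{-1}\|)\le\ell(g)\le\sqrt{\dim V}\,\log\max(\|g\|,\|g^{-1}\|).\tag{4}$$
On a compact subset of $\mathbb G$ we have $\ell\le R|t|$ for some $R$.

### 2.2. Three lemmas

**Lemma 1.** *Let $\gamma(p,t)\in G$ be smooth, with $\gamma(p,0)\in K$. Then $(p,t)\mapsto\gamma(p,t)\in G_t$, for $t\ne0$, extends to a smooth map into $\mathbb G$. Its value at $t=0$ is $\big(\gamma,\phi(\gamma^{-1}\partial_t\gamma)\big)\big|_{t=0}$.*

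*Proof.* Write $\gamma=\kappa e^X$ with $\kappa\in K$ and $X\in\mathfrak p$ smooth. Since $X(p,0)=0$, the quotient $X/t$ is smooth. At $t=0$ we have $\gamma^{-1}\partial_t\gamma=\kappa^{-1}\partial_t\kappa+\partial_tX$. ∎

We always read such expressions at $t=0$ by means of this extension. In particular, multiplication and inversion are smooth on $\mathbb G$. Since $\ell$ is subadditive, $F^f$ lies in $\mathcal D$ and fibrewise convolution preserves $C_c^\infty(\mathbb G)$. The cyclic cocycle identities therefore pass to all the limits below.

**Lemma 2.** *Given $R$ and $\rho$, there are $t_0,R_1>0$ with the following property. If $Z\in\mathfrak g$ has spectral radius at most $\rho$, $0<|t|\le t_0$ and $\ell(e^{tZ})\le R|t|$, then $|Z|\le R_1$. If $\rho=0$, then $t_0$ may be prescribed.*

*Proof.* Write $g=e^{tZ}=ke^X$. Then $g^*-g^{-1}=(e^X-e^{-X})k^{-1}=O(t)$. Choose an orthonormal basis of $V_{\mathbb C}$ in which $Z$ is upper triangular.

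Since $g^{-1}$ is upper triangular, the entries of $g^*$ below the diagonal are $O(t)$. Hence so are the entries of $g$ above the diagonal. The diagonal entries of $g$ are $1+O(t)$. Thus $g-1=O(t)$, uniformly in $Z$.

For small $t$ the spectrum of $tZ$ is close to $0$, so
$$tZ=\sum_{i\ge1}(-1)^{i+1}(g-1)^i/i=O(t).$$
If $\rho=0$, this sum is finite and the identity holds for all $t$. ∎

Let $\mathbb M=K_M\times\mathfrak p_M\times\mathbb R\subset\mathbb G$. The next lemma is Harish-Chandra's parabolic descent, in families.

**Lemma 3.** *The formula*
$$F^M_t(m)=\int_K\int_NF_t(kmuk^{-1},kP)\,d_tu\,dk\qquad(t\neq0)$$
*defines a continuous linear map $\mathcal D\to C_c^\infty(\mathbb M)$. The function $F^M$ is invariant under conjugation by $K_M$, and*
$$F_0^M(s,X)=2^{\dim N/2}\int_K\int_{\phi(\mathfrak n)}F_0\big(k(s,X+v)k^{-1},kP\big)\,dv\,dk.$$

*Proof.* Put $u=e^{tY}$, so that $d_tu=dY$, and put $m=se^{tX}$. By Lemma 1 the integrand is smooth in $(s,X,t,k,Y)$. At $t=0$ its group argument is $k(s,X+\phi(Y))k^{-1}$.

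We show that $X$ and $Y$ are bounded on its support. Choose an element of $\mathfrak a$ whose adjoint action on $\mathfrak n$ has positive eigenvalues. With respect to its eigenspaces in $V$, the matrix $mu$ is block triangular with diagonal part $m$. So $\|m^{\pm1}\|\le\|(mu)^{\pm1}\|$.

By (4), the bound $\ell(mu)\le R|t|$ now gives $\ell(m)=O(t)$, and then $\ell(u)=O(t)$. The first estimate bounds $X$, and Lemma 2 bounds $Y$. The bounds depend only on the support of $F$. This proves smoothness, compact support and continuity.

The constant $2^{\dim N/2}$ comes from $|Y|=\sqrt2\,|\phi(Y)|$ on $\mathfrak n$. Invariance under $K_M$ follows by changing variables in $K$ and $N$. ∎

## 3. Proofs of Theorems C and A

The key step is a support estimate that is uniform as $s$ approaches a more singular element. Convexity of the displacement function is a standard tool for semisimple orbital integrals; compare [Bi, Chapter 3].

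**Lemma 4.** *Given $L$, $R$ and $\rho$, there are $\varepsilon,R_2>0$ with the following property. Suppose that $s\in S_L$, $Z\in\mathfrak l_\rho$, $Y\in\mathfrak q$, $0<|t|\le\varepsilon\delta(s)$, and*
$$\ell(e^Yse^{tZ}e^{-Y})\le R|t|.$$
*Then $|Z|\le R_2$ and $|s^{-1}\cdot Y-Y|\le R_2|t|$.*

*Proof.* Put $g=se^{tZ}\in L$ and $p=e^{-Y}o$. The hypothesis says that $\operatorname{dist}(p,gp)\le R|t|$.

The projection onto the convex set $Lo=\exp(\mathfrak p_L)o$ is $L$-equivariant and sends $p$ to $o$. Hence $\ell(e^{tZ})=\operatorname{dist}(o,go)\le R|t|$. If $2\varepsilon\le t_0$, Lemma 2 gives $|Z|\le R_1$.

Let $Y'=Y/\max(1,|Y|)$ and $p'=e^{-Y'}o$. This point lies on the geodesic from $o$ to $p$, so convexity gives $\operatorname{dist}(p',gp')\le R|t|$. Also
$$\operatorname{dist}(gp',sp')=\ell\big(\exp(t\,e^{Y'}\cdot Z)\big)\le e^2R_1|t|.$$
Put $R_2=R+e^2R_1$. Since the exponential map does not decrease distances,
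$$\delta(s)|Y'|\le|s\cdot Y'-Y'|\le\operatorname{dist}(p',sp')\le R_2|t|.$$
If $\varepsilon R_2<1$, this forces $|Y'|<1$. Thus $Y'=Y$, and the same display gives the second bound. ∎

**Proposition 5.** *Theorem C holds. Moreover, for fixed $s$ and $\mu$, the function*
$$t\mapsto D(s)|t|^{-\dim\mathfrak q}\lambda_{\nu_{s,\mu,t},t}(F)$$
*extends smoothly across $t=0$, and its Taylor coefficients are continuous linear functionals of $F\in\mathcal D$.*

*Proof.* Let $F$ range over functions supported in a fixed compact set. By Lemma 3, there is $R$ such that $F^M$ is supported in $|X|\le R$. Take $\varepsilon$ and $R_2$ from Lemma 4.

Choose $\chi\in C_c^\infty(\mathfrak q\times\mathfrak l)$ equal to $1$ on both of the sets
$$\{|v|,|Z|\le R_2\}\qquad\text{and}\qquad\{Z\in\mathfrak l_\rho,\ |v+\phi(Z)|\le R\}.$$
The second set is compact by (2). For independent variables $(s,t,B)\in K_M\times\mathbb R\times\operatorname{End}\mathfrak q$, put
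$$\Psi(s,t,B)=\int_{\mathfrak l}\int_{\mathfrak q}\chi(v,Z)\,F^M_t\big(s\,e^{Bv+tv}e^{tZ}e^{-Bv}\big)\,\Delta(Bv)\,dv\,d\mu(Z).$$
At $t=0$ the matrix $s\,e^{Bv+tv}e^{tZ}e^{-Bv}$ equals $s\in K_M$. By Lemma 1, the integrand is smooth in all variables. Hence $\Psi$ is smooth.

On compact sets, each derivative of $\Psi$ is bounded by a constant times a $C^m$-norm of $F$ times the $\mu$-measure of a fixed ball. At $t=0$ and $B=0$, Lemma 1 gives the argument $(s,v+\phi(Z))$. So Lemma 3 yields
$$\Psi(s,0,0)=\Lambda_{s,L,\mu}(F).$$

Now let $s\in S_L$ and $0<|t|\le\varepsilon\delta(s)$. By (3) and the $K_M$-invariance of $F^M$,
$$\lambda_{\nu_{s,\mu,t},t}(F)=\int_{\mathfrak l}\int_{\mathfrak q}F^M_t\big(s\,e^{s^{-1}\cdot Y}e^{tZ}e^{-Y}\big)\,\Delta(Y)\,dY\,d\mu(Z).$$
This converges absolutely by Lemma 4. Substitute $Y=B_{s,t}v$, where
$$B_{s,t}=t\big((\operatorname{Ad}s^{-1}-1)|_{\mathfrak q}\big)^{-1}.$$
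Then $s^{-1}\cdot Y=Y+tv$ and $dY=|t|^{\dim\mathfrak q}D(s)^{-1}dv$. By Lemma 4, $\chi=1$ on the support of the integrand. We obtain the exact identity
$$D(s)|t|^{-\dim\mathfrak q}\lambda_{\nu_{s,\mu,t},t}(F)=\Psi(s,t,B_{s,t}).\tag{5}$$

Since $B_{s,t}$ is linear in $t$, this proves the smoothness statement. Since $\|B_{s,t}\|\le|t|/\delta(s)$ and $|t|\le2|t|/\delta(s)$, the mean value theorem gives Theorem C. ∎

**Proof of Theorems A and D(1).** By Lemma 3, $F^M_t$ is supported in $\{\ell\le R|t|\}$. By (4), $\ell\ge\eta(x)$ on the conjugacy class of $x$. Hence $\lambda_{x,t}(F)=0$ whenever $\eta(x)>R|t|$. This proves A(1) and D(1).

For $x=se^E$ and $t>0$, the homogeneity of $\mu$ gives
$$\nu_{s,\mu,t}=t^{-\dim(L\cdot E)/2}\,\nu_x.$$
If $E=0$, then $\nu_{s,\mu,t}=\nu_x$ for all $t$. Apply Proposition 5 with $\rho=0$ and $F=F^f$. ∎

Every term of the asymptotic expansion is obtained by differentiating (5) under the integral sign.

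## 4. Proof of Theorem D

We begin with three observations.

**(a) There are finitely many centralizers up to $K_M$-conjugacy.** By uniqueness of the polar decomposition, $M^s=K_M^s\exp(\mathfrak p_M^s)$. The conjugation action of the compact group $K_M$ on itself has finitely many orbit types. This leaves finitely many choices of $K_M^s$ up to conjugacy. The element $s$ lies in the centre of $K_M^s$. So $\mathfrak p_M^s$ is a sum of isotypic components of $\mathfrak p_M$ for that centre, and there are finitely many such sums.

**(b) The closure of each $L$-orbit in $\mathfrak l_\rho$ contains a point of norm at most $\rho\sqrt{\dim V}$.** This is the usual minimal vector argument. Let $Z$ have minimal norm in the closure. Then
$$0=\langle[X,Z],Z\rangle=\operatorname{tr}(X[Z,Z^T])\qquad\text{for all }X\in\mathfrak l.$$
Taking $X=[Z,Z^T]$ shows that $Z$ is a normal matrix. So $|Z|^2$ is the sum of the squared moduli of its eigenvalues.

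**(c) Identification of the measure.** Let $\mu$ be an invariant measure on $L\cdot Z$, with $|Z|\le\rho$. If $|t|/\delta(s)$ is small in terms of $L$ and $\rho$, then $\nu_{s,\mu,t}$ is a positive multiple of $\nu_x$, where $x=se^{tZ}$.

Indeed, it is a nonzero invariant measure carried by the class of $x$. By Lemma 4 it is finite on the neighbourhood $\{\ell<(\rho+1)|t|\}$ of $x$. By invariance it is locally finite on the class, and uniqueness of invariant measures applies.

Now assume $\eta(x_j)=O(|t_j|)$. We pass to subsequences and conjugate the $x_j$ freely.

**Step 1: a normal form.** Write $x_j=k_je^{Y_j}$ by the Jordan decomposition. By (a), we may assume that $L'=M^{k_j}$ is independent of $j$. By (b), after conjugation in $L'$ we have $|Y_j|=O(|t_j|)$.

Let $C$ be the intersection of $K_M$ with the centre of $L'$. It is a compact abelian Lie group containing every $k_j$. Finitely many characters $\zeta$ of $C$ occur in $\mathfrak p_M\otimes\mathbb C$. We may assume that for each of them $|\zeta(k_j)-1|/|t_j|$ is either bounded or tends to infinity. Let $\mathcal B$ be the set of characters of the first kind.

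Consider the homomorphism $\pi=(\zeta)_{\zeta\in\mathcal B}$ from $C$ to a torus. Its image is a closed subgroup, and $\pi(k_j)$ is at distance $O(|t_j|)$ from $1$. Therefore
$$k_j=s_je^{t_jU_j},\qquad s_j\in\ker\pi,\qquad U_j\in\operatorname{Lie}C\ \text{bounded}.$$
For $\zeta\in\mathcal B$ we have $\zeta(s_j)=1$. For the other characters, $|\zeta(s_j)-1|/|t_j|\to\infty$. Put $Z_j=U_j+Y_j/t_j$. Then
$$x_j=s_je^{t_jZ_j},\qquad s_j\cdot Z_j=Z_j,\qquad|Z_j|\le\rho,\qquad t_j/\delta(s_j)\to0,$$
for some $\rho$. By (a) again, we may assume that $L=M^{s_j}$ is independent of $j$ and that $s_j\to s\in\overline{S_L}$.

**Step 2: compactness of the measures.** Let $\mathcal U\subset\mathfrak l$ be the open ball of radius $1+\rho\sqrt{\dim V}$. By (b), it meets every orbit in $\mathfrak l_\rho$. Let $\mu_j$ be the invariant measure on $L\cdot Z_j$ with $\mu_j(\mathcal U)=1$.

Each compact subset of $\mathfrak l_\rho$ is covered by finitely many $L$-translates of $\mathcal U$. So its $\mu_j$-measure is bounded independently of $j$. A subsequence therefore converges vaguely to an invariant measure $\mu$ on $\mathfrak l_\rho$, and $\mu(\overline{\mathcal U})\ge1$.

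**Step 3: the limit.** By (c), for large $j$ we may normalize
$$\nu_{x_j}=D(s_j)|t_j|^{-\dim\mathfrak q}\,\nu_{s_j,\mu_j,t_j}.$$
Theorem C gives $\lambda_{x_j,t_j}(F)-\Lambda_{s_j,L,\mu_j}(F)\to0$. By (2) and vague convergence, $\Lambda_{s_j,L,\mu_j}(F)\to\Lambda_{s,L,\mu}(F)$. This proves D(2).

For D(3), let $\mu_j\to\mu$ be invariant measures on $L\cdot Z_j$, with $(Z_j)$ bounded. Choose $s_j\in S_L$ tending to $s$ so slowly that $t_j/\delta(s_j)\to0$. Step 3 then applies to $x_j=s_je^{t_jZ_j}$. ∎

## 5. The order of vanishing

Fix $x=se^E$. For $t>0$ put $\lambda_t=t^{-d(x)}\lambda_{x,t}$, and put $\lambda_0=D(s)^{-1}\Lambda_{s,L,\mu}$. By Proposition 5,
$$\mathcal N_j=\{F\in\mathcal D:\lambda_t(F)=O(t^j)\}$$
is a closed subspace of $\mathcal D$. Define
$$r(x)=\sup\{j\in\mathbb Z_{\ge0}:F^f\in\mathcal N_j\text{ for all }f\}.$$

Suppose that $r(x)$ is finite. Then $\lim t^{-r(x)}\lambda_t(F^f)$ exists for all $f$ and is not always zero. If some $f^i$ vanishes on $G_0$, then $f^i$ is divisible by $t$, so the limit vanishes. The limit is therefore a nonzero cyclic cocycle on $C_c^\infty(G_0)$. It remains to bound and compute $r(x)$.

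Define a real-analytic map $c:G/P\to\Lambda^n\mathfrak p$ by $c(kP)=k\cdot\mathbf a$ for $k\in K$. For $X\in\mathfrak p$, write its Taylor expansion as
$$c(e^{tX}b)\sim\sum_{i\ge0}t^i\,c_i^X(b).$$
The coefficient $c^X_i$ is homogeneous of degree $i$ in $X$. We apply functionals to vector-valued functions componentwise.

**Lemma 6.** *If $i<r(x)$, then $\lambda_0(\varphi\otimes c_i^X)=0$ for all $\varphi\in C_c^\infty(G_0)$ and all $X\in\mathfrak p$.*

*Proof.* Fix an integer $j$ with $i<j\le r(x)$. We first show that
$$\varphi\otimes c\in\mathcal N_j\qquad\text{for all }\varphi\in C_c^\infty(\mathbb G).\tag{6}$$

The products $f^0(g_0,t)\cdots f^n(g_n,t)$ span a dense subspace of $C_c^\infty((K\times\mathfrak p)^{n+1}\times\mathbb R)$. The formula for $F^f$ extends to a continuous linear map from this whole space to $\mathcal D$. Its image lies in $\mathcal N_j$, because $\mathcal N_j$ is closed.

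Change variables to $y=g_0\cdots g_n$ and $(k_l,X_l)=g_l\cdots g_n$ for $1\le l\le n$, with products taken in $G_t$. Absorb the smooth positive density of $d_tg$ into the test function. We find that $\mathcal N_j$ contains
$$\varphi_t(y)\int_{\mathfrak p^n}\chi(X_1,\dots,X_n)\,\omega\big(H_t(1,k^{-1}\cdot X_1),\dots,H_t(1,k^{-1}\cdot X_n)\big)\,dX$$
for every $\chi\in C_c^\infty(\mathfrak p^n)$.

Let $\chi$ tend to a derivative of the point mass at $0$, of first order in each $X_l$. For every $t$, the differential of $X\mapsto H_t(1,X)$ at $0$ is the orthogonal projection onto $\mathfrak a$. So the limits in $\mathcal D$ are the functions $\varphi\otimes\langle c,X_1\wedge\dots\wedge X_n\rangle$. This proves (6).

Next, for $t>0$ the measure $\lambda_t$ is invariant under $(y,b)\mapsto(gyg^{-1},gb)$ for all $g\in G$. To see this, put
$$\psi(g)=\int_M\int_NF_t(gmug^{-1},gP)\,du\,d\nu_x(m).$$
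Then $\psi(gp)=|\det(\operatorname{Ad}p|_{\mathfrak n})|^{-1}\psi(g)$ for $p\in P$. Thus $\psi$ is a density on $G/P$, and its integral $\int_K\psi(k)\,dk$ is invariant under left translation by $G$.

Apply this with $g=e^{tX}$. By Lemma 1, conjugation by $e^{tX}$ is a diffeomorphism of $\mathbb G$. So (6) gives
$$\lambda_t\big(\varphi_t(y)\,c(e^{tX}b)\big)=\lambda_t\big(\varphi_t(e^{-tX}ye^{tX})\,c(b)\big)=O(t^j).$$
By Taylor's formula,
$$\sum_{l<j}t^l\,\lambda_t(\varphi\otimes c_l^X)=O(t^j).$$
Replace $X$ by $j$ distinct scalar multiples of itself and invert the Vandermonde matrix. Each summand is then separately $O(t^j)$. Since $i<j$, we conclude that $\lambda_0(\varphi\otimes c_i^X)=0$. ∎

**The uniform bound in Theorem B.** Consider the real-analytic function
$$U(X)=\int_Kc(e^XkP)\,dk\qquad(X\in\mathfrak p),$$
which does not depend on $x$. It is not identically zero. Indeed, take $X\in\mathfrak a$ with $\operatorname{ad}X$ positive on $\mathfrak n$. As $t\to+\infty$ we have $e^{tX}b\to P$ for all $b$ in the open Bruhat cell, which has full measure. Hence $U(tX)\to\mathbf a$.

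Choose $\varphi\ge0$ in $C_c^\infty(G_0)$, invariant under conjugation by $K$, with $\lambda_0(\varphi\otimes1)>0$. Then
$$\lambda_0(\varphi\otimes c_i^X)=\lambda_0(\varphi\otimes1)\int_Kc_i^X(kP)\,dk.$$
The last integral is the Taylor term of $U$ of degree $i$. By Lemma 6, $r(x)$ is at most the order of vanishing of $U$ at $0$. This order is finite, since $U$ is analytic and nonzero. ∎

**Proof of B(1).** The function $F_0^f$ has the form $\langle\varphi(y),c(b)\rangle$ for a $\Lambda^n\mathfrak p$-valued test function $\varphi$. Together with Lemma 6, this shows that $r(x)>0$ if and only if $\lambda_0(\varphi\otimes c)=0$ for all scalar test functions $\varphi$.

Up to a positive constant, $\lambda_0(\varphi\otimes c)$ equals
$$\int_{K/K^s}k\cdot\Big(\int_{\mathfrak p}\varphi(ksk^{-1},k\cdot X)\,d\Omega(X)\Big)\,dk.$$
This vanishes if $\Omega=0$. For the converse, take $\varphi=\varphi_1\otimes\varphi_2$ on $K\times\mathfrak p$ and let $\varphi_1$ concentrate at $s$. Since $K/K^s$ embeds in $K$ as the class of $s$, we get $\Omega(\varphi_2)=0$ for all $\varphi_2$.

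If $K^s\subset M$, then $\Omega$ is a nonzero positive measure times $\mathbf a$. ∎

**Proof of B(2).** Here $\mathbf a\in\mathfrak a$. If $\mathfrak n=0$, then $U(0)=\mathbf a\ne0$. Otherwise the eigenvalues of $\operatorname{ad}\mathbf a$ on $\mathfrak n$ are nonzero and all have the same sign.

Let $Y\in\mathfrak n$ be an eigenvector with eigenvalue $\beta$, and put $X=Y+Y^T$. Then $X$ is congruent to $Y^T-Y\in\mathfrak k$ modulo $\mathfrak n$. Hence
$$c_1^X(P)=[Y^T-Y,\mathbf a]=\beta X.$$
For $X\in\mathfrak a\oplus\mathfrak p_M$ we have $c_1^X(P)=0$. So the linear map $X\mapsto c_1^X(P)$ has nonzero trace. The differential of $U$ at $0$ is the average of the $K$-conjugates of this map, and is therefore nonzero. ∎

## 6. Minimal parabolic subgroups

Let $P$ be minimal. Then $M$ is compact, $x=s$, $\nu_s$ is a probability measure, and
$$\mathfrak v=\mathfrak a^\perp=\bigoplus_{\alpha\in\Sigma^+}\mathfrak p_\alpha,\qquad\mathfrak p_\alpha=\phi(\mathfrak g_\alpha).$$
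Choose representatives $\dot w\in K$ of the elements $w\in W$, with $\dot w\in K^s$ when $w\in W_s$.

Put $m=\min\{|S|:c_S\ne0\}$. The product of $(1+\epsilon_\alpha)/2$ over the simple roots is the indicator function of $1\in W$. Expanding this product shows that $m$ is well defined and that $m\le n$. We prove $r(s)=m$.

### 6.1. The lower bound and the limit cocycle

Define $J_\alpha:\mathfrak p\to\mathfrak k$ by $J_\alpha(Y+Y^T)=Y-Y^T$ for $Y\in\mathfrak g_\alpha$, and $J_\alpha=0$ on $\mathfrak p_\alpha^\perp$. For $z\in\mathbb R^{\Sigma^+}$ put $J_z=\sum z_\alpha J_\alpha$. With $\epsilon(w)=(\epsilon_\alpha(w))_\alpha$, we have
$$\dot w\cdot\mathfrak n=\{v+J_{\epsilon(w)}v:v\in\mathfrak v\}.\tag{7}$$

We interpolate between the Iwasawa projections of the different Weyl chambers, using the factorization method for Toda flows [Sy]. For $X\in\mathfrak p$, solve
$$\xi'=[J_z\xi,\xi],\qquad\xi(0)=X.$$
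The solution exists for all time, because $|\xi|$ is constant. Put
$$h_z(k,X)=\int_0^1\xi(\theta)_{\mathfrak a}\,d\theta.$$
This is smooth in $(z,X)$ and independent of $k$.

Write $e^{tX}=\kappa_w(t)e^{H^w(t)}u_w(t)$, with $\kappa_w\in K$, $H^w\in\mathfrak a$ and $u_w\in\dot wN\dot w^{-1}$. Put $\xi_w=\kappa_w^{-1}\cdot X$. Differentiation gives
$$\xi_w\in\kappa_w^{-1}\kappa_w'+(H^w)'+\dot w\cdot\mathfrak n.$$
By (7), it follows that
$$\kappa_w^{-1}\kappa_w'=-J_{\epsilon(w)}\xi_w,\qquad(H^w)'=(\xi_w)_{\mathfrak a},\qquad\xi_w'=[J_{\epsilon(w)}\xi_w,\xi_w].$$
Rescaling time gives $H^w(t)/t=h_{t\epsilon(w)}(1,X)$. Since $H(e^{tX}\dot w)=w^{-1}H^w(t)$, we obtain
$$H_t(g\dot w)=w^{-1}h_{t\epsilon(w)}(g)\qquad(g\in G_t).$$

For $k\in K$, $v\in\mathfrak v$ and $g_1,\dots,g_n\in K\times\mathfrak p$, define
$$\begin{aligned}\Theta(t,z)={}&f^0_t\big(ks\exp(J_zv+tv)k^{-1}(g_1\cdots g_n)^{-1}\big)\prod_{i=1}^nf^i_t(g_i)\\&\times\omega\big(h_z(g_1\cdots g_nk),\dots,h_z(g_nk)\big),\end{aligned}$$
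with products taken in $G_t$. By Lemma 1, this is smooth in all variables, including at $t=0$.

For $w\in W_s$, substitute $k\mapsto k\dot w$ in the definition of $\Phi_{s,t}$. By (7) and the formula for $H_t(g\dot w)$,
$$\Phi_{s,t}(f)=2^{\dim N/2}\det(w)\int_K\int_{\mathfrak v}\int_{G_t^n}\Theta\big(t,t\epsilon(w)\big)\,d_tg\,dv\,dk.$$
By Lemma 2, these integrands are supported in a compact set independent of small $t$.

Average over $w\in W_s$ and expand $\Theta$ at $(t,z)=(0,0)$. A Taylor monomial $t^iz^\beta$ contributes the factor $t^{i+|\beta|}c_S$, where $S=\{\alpha:\beta_\alpha\text{ is odd}\}$. In total degree at most $m$, only the squarefree monomials in $z$ of degree exactly $m$ can survive. Therefore $r(s)\ge m$, and
$$\lim_{t\to0}t^{-m}\Phi_{s,t}(f)=\frac{2^{\dim N/2}}{|W_s|}\sum_{|S|=m}c_S\int_K\int_{\mathfrak v}\int_{G_0^n}\Big(\prod_{\alpha\in S}\frac{\partial}{\partial z_\alpha}\Big)\Theta(0,0)\,d_0g\,dv\,dk.\tag{8}$$

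### 6.2. The upper bound

**Lemma 7.** *Let $c'\in C^\infty(G/P)$. If $\lambda_0(\varphi\otimes c')=0$ for all $\varphi\in C_c^\infty(G_0)$, then $\sum_{w\in W_s}c'(\dot wP)=0$.*

*Proof.* By dominated convergence, the hypothesis also holds for $\varphi=\varphi_1\otimes\widehat\psi$, where $\varphi_1\in C^\infty(K)$ and $\psi\in C_c^\infty(\mathfrak p)$. The integral of $\widehat\psi$ over $k\cdot\mathfrak a^\perp$ is a constant times the integral of $\psi$ over $k\cdot\mathfrak a$. Splitting $\mathfrak a$ into chambers gives
$$\sum_{w\in W}\int_K\int_{\mathfrak a^+}\varphi_1(k\dot ws\dot w^{-1}k^{-1})\,\psi(k\cdot\xi)\,c'(k\dot wP)\,d\xi\,dk=0.$$
The map $K/M\times\mathfrak a^+\to\mathfrak p$ is an open embedding. Letting $\psi$ concentrate at a point of $\mathfrak a^+$, we get
$$\sum_{w\in W}c'(\dot wP)\int_M\varphi_1(h\dot ws\dot w^{-1}h^{-1})\,dh=0.$$
The $M$-class of $\dot ws\dot w^{-1}$ is compact. It equals the $M$-class of $s$ if $w\in W_s$, and is disjoint from it otherwise. Choose $\varphi_1$ equal to $1$ on the class of $s$ and to $0$ on the other classes in this finite list. ∎

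Choose $S=\{\alpha_1,\dots,\alpha_m\}$ with $c_S\ne0$. We claim that these roots are linearly independent. If they were not, some sign pattern $(\sigma_\alpha)_{\alpha\in S}$ would occur on no chamber. Then $\prod_{\alpha\in S}(1+\sigma_\alpha\epsilon_\alpha)=0$ on $W$, a relation of the kind studied by Varchenko and Gelfand [VG]. This would express $c_S$ as a linear combination of the $c_{S'}$ with $S'\subsetneq S$, all of which vanish.

Choose a basis $a_1,\dots,a_n$ of $\mathfrak a$ with $\alpha_i(a_l)=\delta_{il}$ for $i\le m$. Then $\mathbf a=C\,a_1\wedge\dots\wedge a_n$ with $C\neq0$. Choose nonzero $X_i\in\mathfrak p_{\alpha_i}$ and put $X=\sum X_i$.

Since $\kappa_w'(0)=-J_{\epsilon(w)}X$ and $[a,J_{\alpha_i}X_i]=\alpha_i(a)X_i$ for $a\in\mathfrak a$,
$$\kappa_w(t)\cdot a_l=\begin{cases}a_l+t\,\epsilon_{\alpha_l}(w)X_l+O(t^2),&l\le m,\\ a_l+O(t^2),&l>m.\end{cases}$$
Also $c(e^{tX}\dot wP)=\det(w)\,\kappa_w(t)\cdot\mathbf a$. So the component of $\sum_{w\in W_s}c_m^X(\dot wP)$ in $\Lambda^m\mathfrak v\otimes\Lambda^{n-m}\mathfrak a$ is
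$$C\,c_S\,X_1\wedge\dots\wedge X_m\wedge a_{m+1}\wedge\dots\wedge a_n\ne0.$$
If $r(s)>m$, this contradicts Lemmas 6 and 7. Hence $r(s)=m$, which proves B(3). ∎

### 6.3. The identity element

Now $W_s=W$. The remaining count is purely combinatorial. It locates the sign character in the Varchenko–Gelfand filtration, whose $W$-module structure is studied in [Br]. We give a direct argument. Let $m_0$ be the number of even degrees $d_i$ of $W$.

For a set $I$ of simple roots, let $W_I$ be the subgroup generated by their reflections. Put
$$W^I=\{u\in W:u^{-1}\alpha>0\text{ for all }\alpha\in I\},\qquad b_I=\sum_{u\in W^I}\det u.$$
Each element of $W$ is uniquely a product $w'u$ with $w'\in W_I$ and $u\in W^I$, and lengths add. The length generating function of $W$ is
$$W(q)=\prod_i(1+q+\dots+q^{d_i-1})$$
[Hu, §§1.10, 1.11, 3.15]. So $b_I$ is the value at $q=-1$ of the polynomial $W(q)/W_I(q)$. Consequently $b_I\ne0$ exactly when $W_I$ has $m_0$ even degrees.

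Suppose $|S|<m_0$. There are $w_1\in W$ and $I$ with $|I|\le|S|$ such that $w_1^{-1}S$ lies in the span of $I$. To find them, move a generic point of $\bigcap_{\alpha\in S}\ker\alpha$ into the closed positive chamber. For $w=w_1w'u$ and $\alpha\in S$, the sign $\epsilon_\alpha(w)$ does not depend on $u\in W^I$. Thus $c_S$ is a multiple of $b_I$, which is zero because $|I|<m_0$. Hence $m\ge m_0$.

Conversely, there is a set $I$ with $|I|=m_0$ such that $W_I$ has $m_0$ even degrees. By the table of degrees [Hu, §3.7], one takes all simple roots of each irreducible component, with three exceptions:

* in type $A_l$, take $\lceil l/2\rceil$ pairwise orthogonal simple roots;
* in type $D_{2l+1}$, take $D_{2l}$;
* in type $E_6$, take $D_4$.

For this $I$,
$$0\ne b_I=\sum_{w\in W}\det(w)\prod_{\alpha\in I}\frac{1+\epsilon_\alpha(w)}2=2^{-m_0}\sum_{S\subset I}c_S.$$
Hence $m\le m_0$. This proves B(4) and completes the proof of Theorem B. ∎
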